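\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Compare}{\textnormal{\textsc{Compare}}}

\begin{document}
\title{Optimal Exponents for Generalized Private Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In generalized private testing, introduced by Liu and Talwar (STOC 2019), an $\eps$-differentially private tester samples from a stream of $T$ black-box $\eps_1$-differentially private binary mechanisms. Except with probability $\beta$, it must halt when a success probability reaches a target $p^*$, and continue past every success probability below a rejection threshold $\bar p$. For $p^*\le1/2$, write $p^*/\bar p\approx(T^a/\beta^b)^{\eps_1/\eps}$. Chaturvedi, Henzinger and Upadhyay (2026) achieved $(a,b)=(2+\theta,\,3+\theta+2/\theta)$ for every $\theta>0$, and proved that $a\ge1$ and $b\ge2$ are necessary.

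We close this gap. We give a tester with $(a,b)=(2+\theta,\,2+2/\theta)$ and prove that this entire curve is optimal: a pair is achievable if and only if $a,b>2$ and $(a-2)(b-2)\ge2$. The bounds extend to all targets $p^*\in(0,1)$ and to approximately private inputs. They also determine the leading constant for the classical Above Threshold problem, whose optimal gap is
\[
\frac{2+o(1)}{\eps}\Big(\ln T+\ln(1/\beta)+\sqrt{2\ln T\,\ln(1/\beta)}\Big)
\]
as $T/\beta\to\infty$. Finally, we determine the optimal exponent of the expected sample complexity for $p^*\le1/2$. It has a phase transition at $\eps=2\eps_1$.
\end{abstract}
\maketitle

\section{Introduction}

The Above Threshold mechanism \cite{DNR09,DR14} finds the first large value in a stream of low-sensitivity queries under differential privacy (DP), and its error is only logarithmic in the length of the stream. Its constants have been improved by tuning the split of the privacy budget \cite{LSL17} and by changing the noise distribution \cite{Dur23,LWL24}.

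Liu and Talwar \cite{LT19} introduced a generalization in which each query is a black-box DP mechanism, and the quantity to be tested is its success probability. In this setting the additive error of a threshold test appears in an exponent. A constant factor in the error therefore becomes a polynomial factor in the ratio between the acceptance and rejection thresholds. The tester of \cite{LT19} is approximately DP. Cohen, Lyu, Nelson, Sarl\'os and Stemmer \cite{CLN23} gave a pure DP procedure, which needs an output privacy parameter more than twice that of the inputs. The strongest previous result is due to Chaturvedi, Henzinger and Upadhyay \cite{CHU26}. Their Generalized Thresholding Mechanism (GTM) is pure DP for all privacy parameters, and they prove lower bounds of the same polynomial form as its guarantees.

Three gaps remain after their work.
\begin{enumerate}
\item The upper and lower bounds on accuracy have different exponents, both for the stream length $T$ and for the failure probability $\beta$.
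\item When the two thresholds lie on opposite sides of $1/2$, the bounds also have different functional forms.
\item The upper and lower bounds on sample complexity have different exponents.
\end{enumerate}
We close all three. Section~\ref{sec:problem} defines the problem, Section~\ref{sec:results} states the results, Section~\ref{sec:overview} outlines the proofs, and Section~\ref{sec:discussion} lists what remains open.

\subsection{Problem description}\label{sec:problem}
We use the model of \cite{CHU26}. A universe $\calX$ of datasets carries a symmetric neighboring relation. At step $t$ an analyst, who has seen the earlier outputs, chooses a dataset $X_t$, a target $p_t^*\in(0,1)$, and an $(\eps_t,\delta_t)$-DP mechanism $\calM_t:\calX\to\{-1,+1\}$ with $\eps_t>0$. We write $p_t=\Pr[\calM_t(X_t)=+1]$.

\begin{defn}[Tester]
At step $t$, a \emph{tester} is told $p_t^*$, $\eps_t$ and $\delta_t$, and learns about $\calM_t$ and $X_t$ only through independent evaluations of $\calM_t(X_t)$. It then either \emph{halts} or \emph{continues}. It is $(\eps,\delta)$-DP if, for every universe and every analyst, each finite prefix of its output is $(\eps,\delta)$-DP with respect to replacing all the $X_t$ by neighbors.
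\end{defn}

\begin{defn}[Accuracy and sample complexity]
A tester has \emph{rejection thresholds} $(\bar p_t)$ and \emph{failure probability} $\beta$ if, with probability at least $1-\beta$, it never continues at a step with $p_t\ge p_t^*$ and never halts at a step with $p_t\le\bar p_t$. We write $N_t$ for the number of evaluations at step $t$, with $N_t=0$ if the tester has already halted.
\end{defn}

Tests in the opposite direction are obtained by negating $\calM_t$. In the \emph{uniform setting} there are $T$ steps, and $\eps_t=\eps_1$, $\delta_t=0$, $p_t^*=p^*$ and $\bar p_t=\bar p$ at all of them.

A \emph{standard threshold test} instead sees real values $f_1,f_2,\dots$ one at a time, and two streams are neighbors if $|f_t-f_t'|\le1$ for all $t$. It has \emph{gap} $\alpha$ at the threshold $\tau$ if, with probability at least $1-\beta$, it never continues when $f_t\ge\tau$ and never halts when $f_t\le\tau-\alpha$.

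\subsection{Our contributions}\label{sec:results}
Our first result is a tester that we call the Capped Thresholding Mechanism (CTM).

\begin{thm}[Upper bound; special case of Theorem~\ref{thm:utility}]\label{thm:intro-upper}
Let $\eps,\theta>0$, $\gamma\in(1,2]$ and $\beta\in(0,1)$, and put
\[
\Lambda_t=\big(12\,t\ln^3(t+2)\big)^{(2+\theta)\eps_t/\eps}\,(3/\beta)^{(2+2/\theta)\eps_t/\eps}.
\]
On an unbounded stream of $\eps_t$-DP mechanisms, the CTM is $\eps$-DP. It has failure probability $\beta$ and rejection thresholds
\begin{equation}\label{eq:pbar}
\bar p_t=\max\left(\frac{p_t^*}{\gamma\Lambda_t},\;\;1-\gamma\Lambda_t(1-p_t^*),\;\;\frac{p_t^*}{p_t^*+(2+e^{\eps_t})^2\gamma\Lambda_t(1-p_t^*)}\right).
\end{equation}
With probability at least $1-\beta$, for all $t$,
\[
N_t=O\left(\frac{\ln(2t/\beta)}{(\gamma-1)^2}\max\left(\frac1{\bar p_t},\frac1{1-p_t^*}\right)\right).
\]
\end{thm}

As in \cite{CHU26}, the tester can remain pure DP on $(\eps_t,\delta_t)$-DP inputs at the cost of moving each threshold by at most $\delta_t/\eps_t$ (Corollary~\ref{cor:approx}).

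\medskip\noindent\textbf{Comparison with \cite{CHU26}.}
The GTM achieves the first two terms of \eqref{eq:pbar} with the penalty
\[
(5t\ln^3(t+2))^{(2+\theta)\eps_t/\eps}(4/\beta)^{(3+\theta+2/\theta)\eps_t/\eps}
\]
in place of $\Lambda_t$. For all parameter values, our $\Lambda_t$ is at most $\beta^{(1+\theta)\eps_t/\eps}$ times this penalty. Since $1/\bar p_t\le\gamma\Lambda_t/p_t^*$, the smaller penalty also enters the high-probability sample bound. The third term of \eqref{eq:pbar} handles thresholds on opposite sides of $1/2$.

\medskip
To state the matching lower bound, we put
\begin{gather*}
L=\ln T,\qquad B=\ln(1/\beta),\qquad u=L+B,\qquad r=\eps_1/\eps,\\
\Phi=2L+2B+2\sqrt{2LB},\qquad R=\sqrt{u\,(\eps+\ln(8u))}.
\end{gather*}
The main term $\Phi$ is the infimum of $(2+\theta)L+(2+2/\theta)B$ over $\theta>0$. The remainder satisfies $R=o(\Phi)$ whenever $T/\beta\to\infty$ with $\eps$ bounded. Following \cite{CHU26}, we measure the distance between thresholds with the Laplace quantile function
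\[
q(p)=\begin{cases}\ln(2p)&\text{if }p\le1/2,\\-\ln(2(1-p))&\text{if }p\ge1/2.\end{cases}
\]
For $p^*\le1/2$, the distance $q(p^*)-q(\bar p)$ is $\ln(p^*/\bar p)$.

\begin{thm}[Lower bound; special case of Corollary~\ref{cor:lower}]\label{thm:intro-lower}
Let $\beta\le1/8$ and $0\le\delta\le(e^\eps-1)\beta e^{-3R}$. In the uniform setting, every $(\eps,\delta)$-DP tester with failure probability $\beta$ satisfies
\[
q(p^*)-q(\bar p)\ \ge\ r\,(\Phi-19R)-\eps_1 .
\]
\end{thm}

The lower bound of \cite{CHU26} has main term $L+2B$ in place of $\Phi$. Our two bounds meet, as summarized in Table~\ref{tab:comparison} and in the next theorem.

\begin{thm}[Optimal accuracy]\label{thm:tight}
Consider $\eps$-DP algorithms with $T$ steps and failure probability $\beta\le1/8$.
\begin{enumerate}
\item In the uniform setting, for every $p^*\in(0,1)$, the infimum $G^*$ of $q(p^*)-q(\bar p)$ over all testers satisfies $|G^*-r\Phi|\le19rR+3\eps_1$.
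\item The infimum $\alpha^*$ of the gap over all standard threshold tests satisfies $|\eps\alpha^*-\Phi|\le19R+\eps$.
\item Fix $\eps$, $\eps_1$ and $p^*\le1/2$. There are testers with $p^*/\bar p=O\big((T^a/\beta^b)^{\eps_1/\eps}\big)$, uniformly in $T$ and $\beta$, if and only if
\[
a>2,\qquad b>2,\qquad (a-2)(b-2)\ge2 .
\]
\end{enumerate}
\end{thm}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\caption{Exponents in $p^*/\bar p\approx(T^a/\beta^b)^{\eps_1/\eps}$ for pure DP testers. The last column is the resulting exponent of $T^{\eps_1/\eps}$ when $\beta=1/T$.}
\label{tab:comparison}
\begin{tabular}{@{}llc@{}}
\toprule
&\textbf{Exponents}&$\beta=1/T$\\
\midrule
Upper bound of \cite{CHU26}&$(a,b)=(2+\theta,\ 3+\theta+2/\theta)$&$9$\\
Our upper bound&$(a,b)=(2+\theta,\ 2+2/\theta)$&$4+2\sqrt2$\\
Our lower bound&$a,b>2$ and $(a-2)(b-2)\ge2$&$4+2\sqrt2$\\
Lower bound of \cite{CHU26}&$a\ge1$ and $b\ge2$&$3$\\
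\bottomrule
\end{tabular}
\end{table}

The same methods determine the sample complexity. We write $x_+=\max(x,0)$.

\begin{thm}[Optimal sample complexity]\label{thm:samples}
Consider the uniform setting with $p^*\le1/2$ and $\beta\le1/8$. Let $N^*$ be the infimum of the worst-case value of $\max_t\Ex[N_t]$, over all $\eps$-DP testers with failure probability $\beta$ and any rejection threshold $\bar p\ge0$. Then
\[
\ln(p^*N^*)=\Psi\pm O\big((1+r)R+\eps_1\big)
\]
with an absolute implied constant, where
\begin{equation}\label{eq:Psi}
\Psi=\begin{cases}
\dfrac{rB}{1-2r}&\text{if } r<\dfrac12\text{ and }L\ge\dfrac{2r^2B}{(1-2r)^2},\\[2ex]
r\big(\sqrt B+\sqrt{2L}\big)^2-L+(r-1)_+B&\text{otherwise.}
\end{cases}
\end{equation}
\end{thm}

\noindent\textbf{Comparison with earlier sample bounds.}
The previous lower bound is $\Omega(\beta^{-\eps_1/\eps}/p^*)$ \cite{CHU26}. For $\eps>2\eps_1$, the procedure of \cite{CLN23}, as analyzed in \cite{CHU26}, uses about $\beta^{-\eps_1/(\eps-2\eps_1)}/p^*$ evaluations per step. The first case of \eqref{eq:Psi} shows that this exponent is optimal for long streams. For $\eps<2\eps_1$ and fixed $\beta$, the second case gives $N^*=T^{2\eps_1/\eps-1+o(1)}/p^*$. Thus, below the factor $2$ required in \cite{CLN23}, every tester needs polynomially many evaluations per step.

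\subsection{Technical overview}\label{sec:overview}
The GTM uses one-sided exponential noise. After rescaling, its noise at step $t$ is $\mu-\eta+\nu_t$, where $\mu$ is a fixed offset, $\eta$ is shared by all steps and has mean $1+2/\theta$, and $\nu_t$ is fresh and has mean $2+\theta$. Privacy follows by shifting $\eta$ by $\eps$. We start from this design and argument.

\medskip\noindent\textbf{Capping the noise.}
To control the tail of $\nu_t$, the GTM pays $(2+\theta)L$ for a union bound over the steps, and a further $(2+\theta)B$ for the confidence. We replace the noise by
\[
Z_t=\mu+\min(\nu_t-\eta,\ A_t+\nu_t'+\eta),\qquad A_t\approx(2+\theta)L,
\]
where $\nu_t'$ is exponential with mean $1$. The cap \emph{rises} with $\eta$. Hence the shift of $\eta$ never makes the cap an obstacle to halting, and the cap costs nothing at the halting step. Beyond $\mu+A_t$, the tail of $Z_t$ decays at rate $1$, so the confidence now costs only $B$.

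\medskip\noindent\textbf{Paying for the cap.}
At the earlier steps the cap does break the usual argument, because raising it can turn a continuation into a halt. However, the cap rarely matters, and it matters less as $\eta$ grows. Over the whole stream, the resulting privacy loss is at most $V(\eta)-V(\eta+\eps)$ for a bounded function $V$. We cancel this loss exactly by multiplying the density of $\eta$ by $e^{-V(\eta)}$.

\medskip\noindent\textbf{From values to coins.}
Liu and Talwar compare log-odds, which have sensitivity $2\eps_t$. The GTM in effect compares $\ln p$ or $-\ln(1-p)$, each of which is useful on only one side of $1/2$. We find a bounded correction to the log-odds that has sensitivity $\eps_t$. We test it using the two-coin algorithm of Gon\c{c}alves, {\L}atuszy\'nski and Roberts \cite{GLR17}; see also the Bernoulli race of \cite{DHKN17}.

\medskip\noindent\textbf{The lower bound.}
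We ask how far below the target a run of $n$ inputs can lie and still force a halt, after an arbitrary history. Split the run into many blocks, and raise all of it by $y$. On the raised stream, some block receives little halting probability. Now raise only that block of the original stream, by $2y$. The two modified streams are within distance $y$ of each other, so the block still receives little halting probability. By induction, the tester is unlikely to survive this block. It must therefore have halted before the block, where the stream is unmodified.

Recursing into a block with little halting probability is an idea used by Cohen et al.\ \cite{CLN24} in their $\Omega(\log T)$ lower bound for private counters. Our recursion tracks both the length of the run and the survival probability. Solving it shows that a run of length $n$ forces a halt down to depth about $(\sqrt B+\sqrt{2\ln n})^2/\eps$. Both lower bounds follow from this.

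\subsection{Discussion}\label{sec:discussion}
We do not determine the lower-order terms. In particular, when $\beta$ is fixed, the remainder $R$ exceeds the cross term of $\Phi$, and our lower bound identifies only the leading term $2L$. Our hard instances move different inputs in opposite directions, so they do not cover monotone queries. Finally, in the first case of \eqref{eq:Psi}, accuracy and expected sample complexity are in general optimized by different values of $\theta$. We do not know whether one tester can attain both optima there.

\section{Preliminaries}

We call $p,p'\in[0,1]$ \emph{$\eps$-close} if $p\le e^\eps p'$ and $1-p\le e^\eps(1-p')$, and the same holds with $p$ and $p'$ exchanged. A binary mechanism is $\eps$-DP exactly when its success probabilities on neighboring datasets are $\eps$-close. Two distinct $\eps$-close numbers both lie in $(0,1)$. A \emph{$p$-coin} is a coin that succeeds with probability $p$.

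\begin{defn}[Scale]
An \emph{$\eps$-scale} is a non-decreasing function $v=\ln(\psi_+/\psi_-):[0,1]\to[-\infty,\infty]$, finite on $(0,1)$, with the following properties.
\begin{enumerate}
\item We have $\psi_++\psi_->0$, and a $\psi_+(p)$-coin and a $\psi_-(p)$-coin can be simulated from a $p$-coin without knowing $p$.
\item We have $|v(p)-v(p')|\le\eps$ for all distinct $\eps$-close $p,p'$.
\end{enumerate}
\end{defn}

\begin{lem}[Three scales]\label{lem:scales}
Let $c=1/(1+e^\eps)$. Each of the following defines an $\eps$-scale whose coins use at most two flips of the $p$-coin.
\begin{enumerate}
\item \textbf{Direct:} $\psi_+=p$ and $\psi_-=1$.
\item \textbf{Flipped:} $\psi_+=1$ and $\psi_-=1-p$.
\item \textbf{Balanced:} $\psi_+=p(1-p+c)/(1+c)$ and $\psi_-=(1-p)(p+c)/(1+c)$.
\end{enumerate}
The balanced scale satisfies $\psi_++\psi_-\ge1/(2+e^\eps)$, and $\big|v(p)-\ln\frac p{1-p}\big|\le\ln(2+e^\eps)$ on $(0,1)$.
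\end{lem}

\begin{proof}
The first two cases are immediate. For the balanced $\psi_+$-coin, flip the $p$-coin twice. Declare success if the first flip succeeds and, in addition, the second flip fails or an independent $\frac c{1+c}$-coin succeeds. The $\psi_-$-coin is symmetric. We have
\[
v(p)=\ln\frac p{p+c}-\ln\frac{1-p}{1-p+c},
\]
which is increasing and satisfies $v(1-p)=-v(p)$. The last two claims follow from $(1+c)/c=2+e^\eps$.

Now let $p<p'$ be $\eps$-close, and write $s=1-p$, $s'=1-p'$ and $d=p'-p$. By the symmetry of $v$ we may assume $p\le s'$. Then $s\ge p$. Also $1=p'+s'\le(e^\eps+1)s'$, so $s'\ge c$. Therefore
\[
\frac{s(s'+c)}{s'(s+c)}=1+\frac{cd}{s'(s+c)}\le1+\frac d{p+c}=\frac{p'+c}{p+c},
\]
and
\[
e^{v(p')-v(p)}=\frac{p'}p\cdot\frac{p+c}{p'+c}\cdot\frac{s(s'+c)}{s'(s+c)}\le\frac{p'}p\le e^\eps.\qedhere
\]
\end{proof}

For a scale $v$, a level $z\in\R$ and an odd integer $n$, the procedure $\Compare(v,z,n)$ works in rounds. In each round it picks the sign $+$ with probability $1/(1+e^z)$, and the sign $-$ otherwise. It flips the corresponding $\psi_\pm(p)$-coin, and on success it records a vote for that sign. After $n$ votes it returns the majority sign. Each vote is one run of the two-coin algorithm \cite{GLR17}.

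\begin{lem}[Noisy comparison]\label{lem:compare}
The following hold for $\Compare(v,z,n)$.
\begin{enumerate}
\item It returns $+$ with probability $\Pr[v(p)+\xi\ge z]$, where $\xi$ is a real random variable whose law depends only on $n$.
\item If $\gamma\in(1,2]$ and $|v(p)-z|\ge\frac12\ln\gamma$, it returns the sign of $v(p)-z$ except with probability at most $e^{-n(\gamma-1)^2/72}$.
\item Let $\rho=(1+e^z)/(\psi_+(p)+e^z\psi_-(p))$. The number of rounds has mean $n\rho$, and it exceeds $\lceil2n\rho\rceil$ with probability at most $e^{-n/4}$.
\end{enumerate}
\end{lem}

\begin{proof}
The votes are independent, and each is $+$ with probability
\[
\frac{\psi_+}{\psi_++e^z\psi_-}=\frac1{1+e^{z-v(p)}}.
\]
This is the probability that $v(p)$ plus a standard logistic variable is at least $z$. Item~1 follows by taking $\xi$ to be the median of $n$ independent logistic variables.

In item~2, each vote is correct with probability at least
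\[
\frac{\sqrt\gamma}{1+\sqrt\gamma}=\frac12+\frac{\gamma-1}{2(1+\sqrt\gamma)^2}\ge\frac12+\frac{\gamma-1}{12},
\]
and Hoeffding's inequality applies. For item~3, each round independently yields a vote with probability $1/\rho$. The number of votes in $\lceil2n\rho\rceil$ rounds has mean at least $2n$. By the Chernoff bound, it is below $n$ with probability at most $e^{-n/4}$.
\end{proof}

\section{The Capped Thresholding Mechanism}\label{sec:mechanism}

In this section and the next, each $\calM_t$ is pure $\eps_t$-DP. Fix $\eps,\theta>0$, $\gamma\in(1,2]$, $\beta\in(0,1)$, and positive weights $\omega_t$ with $\sum_t\omega_t\le1$. For a stream of known length we will take $\omega_t=1/T$. Define
\begin{align*}
\sigma&=\frac1{2+\theta},&
\ell&=1-2\sigma=\frac\theta{2+\theta},\\
\mu&=\frac1\ell\Big(\ln\frac3\beta+\frac\theta3\Big),&
A_t&=(2+\theta)\ln\frac4{\omega_t},\\
D&=\ln\frac3\beta+(2+\theta)\Big(\ln\frac94-\frac13\Big),&
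r_t&=\frac{\eps_t}\eps,
\end{align*}
and
\begin{equation}\label{eq:Gamma}
\Gamma_t=\mu+A_t+D=(2+\theta)\ln\frac9{\omega_t}+\Big(2+\frac2\theta\Big)\ln\frac3\beta,
\qquad \Lambda_t=e^{r_t\Gamma_t}.
\end{equation}
The shared noise $\eta$ has density
\[
\pi(\eta)=K\ell\,e^{-\ell\eta-V(\eta)}\quad(\eta\ge0),\qquad\text{where }V(\eta)=\frac{e^{-2\sigma\eta}}{3\sigma}
\]
and $K$ is the normalizing constant. The per-step noises $\nu_t$ and $\nu_t'$ are exponential with rates $\sigma$ and $1$, respectively. All these variables are independent. We put
\[
Z_t=\mu+\min(\nu_t-\eta,\ A_t+\nu_t'+\eta).
\]
Finally, $n_t$ is the least odd integer that is at least $72(\gamma-1)^{-2}\ln(6/(\omega_t\beta))$.

\begin{algorithm}[ht]
\caption{Capped Thresholding Mechanism}\label{alg:CTM}
Draw $\eta\sim\pi$\;
\For{$t=1,2,\dots$}{
Receive $\eps_t$, $p_t^*$ and sample access to $\calM_t(X_t)$\;
Choose an $\eps_t$-scale $v_t$ using only public parameters\;
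Draw $\nu_t$ and $\nu_t'$, and compute $Z_t$\;
\lIf{$Z_t\ge\Gamma_t$}{\textbf{halt}}
\If{$0\le Z_t<\Gamma_t$}{
$z_t\gets v_t(p_t^*)-\frac12\ln\gamma-r_tZ_t$\;
Run $\Compare(v_t,z_t,n_t)$ on the coin $\calM_t(X_t)$, and \textbf{halt} if it returns $+$\;
}
Output \textbf{continue}\;
}
\end{algorithm}

\subsection{Privacy analysis}
We first study the rule that halts when a real input plus $Z_t$ is nonnegative. For $y\in\R$, let
\begin{equation}\label{eq:hazard}
h_t(y,\eta)=\Pr[\,y+Z_t-\mu\ge0\mid\eta\,]=\min\big(1,e^{\sigma(y-\eta)}\big)\cdot\min\big(1,e^{y+\eta+A_t}\big).
\end{equation}

\begin{lem}[Shift inequalities]\label{lem:shift}
If $\eta\ge0$ and $|y-y'|\le\eps$, then
\begin{align}
h_t(y,\eta)&\le e^{2\sigma\eps}\,h_t(y',\eta+\eps),\label{eq:shift-halt}\\
1-h_t(y,\eta)&\le e^{\omega_t(V(\eta)-V(\eta+\eps))}\,\big(1-h_t(y',\eta+\eps)\big).\label{eq:shift-cont}
\end{align}
\end{lem}

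\begin{proof}
Passing from $(y,\eta)$ to $(y',\eta+\eps)$ lowers $y-\eta$ by at most $2\eps$ and does not lower $y+\eta$. This proves \eqref{eq:shift-halt}.

Since $h_t$ is non-decreasing in $y$, it suffices to prove \eqref{eq:shift-cont} for $y'=y+\eps$. Let $g(s)=h_t(y+s,\eta+s)$ for $s\in[0,\eps]$. This function is continuous and piecewise smooth, and the first factor in \eqref{eq:hazard} does not depend on $s$. If $y+\eta+2s+A_t>0$, then $g'(s)=0$. If $y+\eta+2s+A_t<0$, then $g'(s)=2g(s)$ and
\[
g(s)\le e^{\sigma(y-\eta)}\le e^{-\sigma A_t-2\sigma(\eta+s)}=\frac{\omega_t}4e^{-2\sigma(\eta+s)}\le\frac14 .
\]
In both cases,
\[
g'(s)\le\frac{2\omega_t}3e^{-2\sigma(\eta+s)}\,(1-g(s))=-\omega_tV'(\eta+s)\,(1-g(s)).
\]
Hence $(1-g(s))e^{-\omega_tV(\eta+s)}$ is non-decreasing. Comparing $s=0$ with $s=\eps$ gives \eqref{eq:shift-cont}.
\end{proof}

\begin{lem}[Privacy for real inputs]\label{lem:real-privacy}
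The rule that halts at the first $t$ with $x_t+Z_t\ge0$ is $\eps$-DP with respect to real sequences satisfying $|x_t-x_t'|\le\eps$ for all $t$.
\end{lem}

\begin{proof}
Put $y_i=x_i+\mu$ and $y_i'=x_i'+\mu$. By the definition of $\pi$,
\[
\pi(\eta)=e^{\ell\eps}\,e^{-(V(\eta)-V(\eta+\eps))}\,\pi(\eta+\eps).
\]
Since $V$ is decreasing and $\sum_i\omega_i\le1$, inequality \eqref{eq:shift-cont} gives, for every $t$,
\begin{equation}\label{eq:product}
\pi(\eta)\prod_{i<t}\big(1-h_i(y_i,\eta)\big)\le e^{\ell\eps}\,\pi(\eta+\eps)\prod_{i<t}\big(1-h_i(y_i',\eta+\eps)\big).
\end{equation}
Integrate over $\eta\ge0$. On the right, substitute $\eta'=\eta+\eps$ and enlarge the domain to $\eta'\ge0$. This shows that the probability of continuing through step $t-1$ on $x$ is at most $e^{\ell\eps}$ times the same probability on $x'$.

For a halt at step $t$, multiply \eqref{eq:product} by \eqref{eq:shift-halt} before integrating. The factor becomes $e^{(\ell+2\sigma)\eps}=e^\eps$. Every finite output prefix is of one of these two types.
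\end{proof}

\begin{lem}[Privacy of the CTM]\label{lem:privacy}
Algorithm~\ref{alg:CTM} is $\eps$-DP for every choice of scales.
\end{lem}

\begin{proof}
Condition on the analyst's randomness. Only one output history reaches step $t$, so the mechanisms and parameters form a fixed sequence. By Lemma~\ref{lem:compare}(1), the law of the output is unchanged if we replace the call to $\Compare$ by the test $v_t(p_t)+\xi_t\ge z_t$. Here the $\xi_t$ are independent of each other and of the other noise, and their laws do not depend on the data.

After this replacement, step $t$ halts exactly when $x_t+Z_t\ge0$, where $x_t$ is the projection of
\[
\frac1{r_t}\Big(v_t(p_t)+\xi_t-v_t(p_t^*)+\tfrac12\ln\gamma\Big)
\]
onto $[-\Gamma_t,0]$. The projection accounts for the cases $Z_t<0$ and $Z_t\ge\Gamma_t$. For fixed $(\xi_t)$, passing to neighboring datasets changes each $x_t$ by at most $\eps_t/r_t=\eps$. Apply Lemma~\ref{lem:real-privacy} and average over $(\xi_t)$.
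\end{proof}

\section{Accuracy Guarantees}

The accuracy of the CTM is determined by the range of $Z_t$. The second item below is the gain from the cap.

\begin{lem}[Range of the noise]\label{lem:noise}
The following hold for all $t$ and all $d\ge0$.
\begin{enumerate}
\item $\Pr[Z_t\ge\mu+d]\le e^{-\sigma d}$.
\item $\Pr[Z_t\ge\mu+A_t+d]\le(1+\theta)\,e^{\theta/3}\,e^{-\sigma A_t-d}$.
\item With probability at least $1-2\beta/3$, we have $0\le Z_t<\Gamma_t$ simultaneously for all $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Item~1 follows from $Z_t\le\mu+\nu_t$. For item~2, let $\eta_0$ be exponential with rate $\ell$. By Jensen's inequality,
\[
\frac1K=\Ex\big[e^{-V(\eta_0)}\big]\ge\exp\Big(-\frac1{3\sigma}\cdot\frac\ell{\ell+2\sigma}\Big)=e^{-\theta/3}.
\]
Thus $\pi(\eta)\le e^{\theta/3}\ell e^{-\ell\eta}$. By \eqref{eq:hazard} with $y=-A_t-d$,
\[
\Pr[Z_t\ge\mu+A_t+d]\le e^{\theta/3}e^{-\sigma A_t}\int_0^\infty\ell e^{-\ell\eta}e^{-\sigma(d+\eta)}\min(1,e^{\eta-d})\,\mathrm d\eta .
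\]
Since $\ell+\sigma=1-\sigma$, the integral equals
\[
\ell e^{-(1+\sigma)d}\int_0^de^{\sigma\eta}\,\mathrm d\eta+\ell e^{-\sigma d}\int_d^\infty e^{-(1-\sigma)\eta}\,\mathrm d\eta
\le\Big(\frac\ell\sigma+\frac\ell{1-\sigma}\Big)e^{-d}\le(\theta+1)e^{-d}.
\]

For item~3, we have $\Pr[\eta>\mu]\le e^{\theta/3-\ell\mu}=\beta/3$, and $\eta\le\mu$ implies $Z_t\ge0$ for all $t$. Next take $d=D$ in item~2. Using $e^{-\sigma A_t}=\omega_t/4$ and $4e^{2/3}/9\le e^{-1/7}$, we get
\[
\Pr[Z_t\ge\Gamma_t]\le\frac{\omega_t\beta}3\cdot\frac{1+\theta}4\Big(\frac{4e^{2/3}}9\Big)^{2+\theta}\le\frac{\omega_t\beta}3\cdot\frac7{4e}\le\frac{\omega_t\beta}3 .
\]
A union bound completes the proof.
\end{proof}

\begin{cor}[Standard threshold test]\label{cor:standard}
The test that halts at the first $t$ with $f_t+Z_t/\eps\ge\tau$ is $\eps$-DP. With probability at least $1-\beta$, it never continues when $f_t\ge\tau$ and never halts when $f_t\le\tau-\Gamma_t/\eps$.
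\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:real-privacy} with $x_t=\eps(f_t-\tau)$, and Lemma~\ref{lem:noise}(3).
\end{proof}

\subsection{Global accuracy guarantee}

\begin{thm}[Global utility]\label{thm:utility}
Let $\Lambda_t$ be as in \eqref{eq:Gamma}. Algorithm~\ref{alg:CTM} is $\eps$-DP and has the following guarantees.
\begin{enumerate}
\item \textbf{Arbitrary scales.} It has failure probability $\beta$ for any rejection thresholds satisfying
\begin{equation}\label{eq:scale-gap}
v_t(p_t^*)-v_t(\bar p_t)\ge\ln(\gamma\Lambda_t).
\end{equation}
\item \textbf{Explicit thresholds.} Let $v_t$ be the direct, flipped or balanced scale according as the first, second or third term attains the maximum in \eqref{eq:pbar}, with ties going to the earlier term. Then the thresholds \eqref{eq:pbar} satisfy \eqref{eq:scale-gap}.
\item \textbf{Sample complexity.} With the scales and thresholds of item~2, with probability at least $1-\beta$, the tester makes no error and $N_t\le18n_tM_t$ for all $t$, where $M_t=\max\big(1/\bar p_t,\,1/(1-p_t^*)\big)$.
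\end{enumerate}
\end{thm}

\begin{proof}
Privacy is Lemma~\ref{lem:privacy}.

\medskip\noindent\textbf{Item 1.}
Condition on noise values with $0\le Z_t<\Gamma_t$ for all $t$. By \eqref{eq:scale-gap},
\begin{equation}\label{eq:z-range}
v_t(\bar p_t)+\tfrac12\ln\gamma\ \le\ z_t\ \le\ v_t(p_t^*)-\tfrac12\ln\gamma .
\end{equation}
Since $v_t$ is non-decreasing, Lemma~\ref{lem:compare}(2) bounds the probability of an error at step $t$ by $\omega_t\beta/6$. By Lemma~\ref{lem:noise}(3), the total failure probability is at most $2\beta/3+\beta/6$.

\medskip\noindent\textbf{Item 2.}
For the direct and flipped scales, \eqref{eq:scale-gap} holds with equality. In the balanced case, the log-odds of $p_t^*$ and $\bar p_t$ differ by $\ln(\gamma\Lambda_t)+2\ln(2+e^{\eps_t})$, and Lemma~\ref{lem:scales} gives \eqref{eq:scale-gap}.

\medskip\noindent\textbf{Item 3.}
We use \eqref{eq:z-range} to bound the quantity $\rho$ of Lemma~\ref{lem:compare}(3). For the direct scale, $\rho\le1+e^{-z_t}\le1+1/\bar p_t$. For the flipped scale, $\rho\le1+e^{z_t}\le1+1/(1-p_t^*)$.

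For the balanced scale, let $c=1/(1+e^{\eps_t})$. We have $e^{v_t(p)}\le1+c/(1-p)$ and $e^{-v_t(p)}\le1+c/p$, so $e^{|z_t|}\le1+cM_t$. By Lemma~\ref{lem:scales},
\[
\rho\le\frac{1+e^{|z_t|}}{\psi_++\psi_-}\le(2+e^{\eps_t})(2+cM_t)\le2(2+e^{\eps_t})+2M_t .
\]
This scale is chosen only if the third term of \eqref{eq:pbar} exceeds the first. That forces $(2+e^{\eps_t})^2(1-p_t^*)<1$, so $2+e^{\eps_t}\le M_t$.

Thus $\rho\le4M_t$ in all cases. Each round uses at most two evaluations. Hence $N_t\le2\lceil8n_tM_t\rceil\le18n_tM_t$, except with probability at most $e^{-n_t/4}\le\omega_t\beta/6$. Adding these probabilities to those in item~1 gives a total of at most $\beta$.
\end{proof}

Theorem~\ref{thm:intro-upper} is the case $\omega_t=3/(4t\ln^3(t+2))$. These weights are allowed because $\sum_{t\ge1}1/(t\ln^3(t+2))<4/3$: the first eight terms sum to less than $1.14$, and the rest to less than $1/(2\ln^28)<0.12$.

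\begin{lem}[Expected sample complexity]\label{lem:expected}
If $v_t$ is the direct scale, then
\[
\Ex[N_t]\le\frac{3n_t(1+r_t\Gamma_t)}{p_t^*}\exp\Big(2\theta+r_t\mu+(r_t-\sigma)_+A_t+(r_t-1)_+D\Big).
\]
\end{lem}

\begin{proof}
No evaluation is made unless $0\le Z_t<\Gamma_t$. In that case, the conditional mean of $N_t$ given the noise is at most $n_t(1+e^{-z_t})\le3n_te^{r_tZ_t}/p_t^*$. Moreover,
\[
\Ex\big[e^{r_t\min(Z_t,\Gamma_t)}\big]\le e^{r_t\mu}\Big(1+r_t\int_0^{A_t+D}e^{r_ty}\Pr[Z_t\ge\mu+y]\,\mathrm dy\Big).
\]
Apply Lemma~\ref{lem:noise}(1) for $y\le A_t$ and Lemma~\ref{lem:noise}(2) for $y>A_t$. Since $(1+\theta)e^{\theta/3}\le e^{2\theta}$, the integrand is at most $\exp(2\theta+(r_t-\sigma)_+A_t+(r_t-1)_+D)$ throughout.
\end{proof}

\section{Purification}

Approximate DP inputs are handled by the folklore randomized response reduction, as in \cite{CHU26}. We record that this reduction is an equivalence, which lets us transfer the lower bound as well.

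Let $\delta_t'=\delta_t/(e^{\eps_t}-1)$. For a probability $p$ associated with step $t$, write
\[
\widetilde p=\frac{p+\delta_t'}{1+2\delta_t'},\qquad\text{so that}\qquad 1-\widetilde p=\frac{1-p+\delta_t'}{1+2\delta_t'} .
\]
Negating the outcome of a $p$-coin with probability $\delta_t'/(1+2\delta_t')$ gives a $\widetilde p$-coin. In particular, $|\widetilde p-p|\le\delta_t/\eps_t$.

\begin{lem}[Purification]\label{lem:purify}
A binary mechanism is $(\eps_t,\delta_t)$-DP if and only if $\widetilde p$ and $\widetilde{p'}$ are $\eps_t$-close whenever $p$ and $p'$ are its success probabilities on neighboring datasets.
\end{lem}

\begin{proof}
The inequality $p\le e^{\eps_t}p'+\delta_t$ is equivalent to $p+\delta_t'\le e^{\eps_t}(p'+\delta_t')$. The same holds for $1-p$ and $1-p'$.
\end{proof}

Running the CTM on the $\widetilde p_t$-coins therefore gives the following.

\begin{cor}[Approximate DP inputs]\label{cor:approx}
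For $(\eps_t,\delta_t)$-DP inputs there is an $\eps$-DP tester with the sample bound of Theorem~\ref{thm:utility} and the following guarantee. With probability at least $1-\beta$, it never continues when $p_t\ge p_t^*+\delta_t/\eps_t$ and never halts when $p_t\le\bar p_t-\delta_t/\eps_t$.
\end{cor}

Alternatively, one can run the CTM with the targets $\widetilde{p_t^*}$. The acceptance threshold is then exactly $p_t^*$, and the rejection guarantee holds for the purified probabilities.

\section{Lower Bounds}\label{sec:lower}

Fix $T\ge1$, $\beta\le1/8$, $\eps>0$ and $\delta\ge0$, and let $L,B,u,\Phi,R$ be as in Section~\ref{sec:results}. Throughout this section we assume
\begin{equation}\label{eq:delta}
\delta':=\frac\delta{e^\eps-1}\le\beta e^{-3R}.
\end{equation}

\medskip\noindent\textbf{Word testers.}
A \emph{word} is a sequence of at most $T$ nonnegative integers, called letters. A letter represents the depth of an input below the target. We write $d^n$ for the word consisting of $n$ copies of $d$. The \emph{distance} between two words of equal length is the largest difference between corresponding letters.

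A \emph{word tester} is a randomized online algorithm that reads a word and may halt after any letter. We write $S(W)$ for the probability that it does not halt on $W$. We require two properties:
\begin{itemize}
\item its output is $(\eps,\delta)$-DP with respect to words at distance $1$;
\item $S(W)\le\beta$ whenever $W$ contains the letter $0$.
\end{itemize}
Iterating the privacy inequality gives, for every output event $E$ and all words $W,W'$ at distance at most $y$,
\begin{equation}\label{eq:group}
\Pr\nolimits_W[E]+\delta'\le e^{\eps y}\big(\Pr\nolimits_{W'}[E]+\delta'\big).
\end{equation}

Fix a word tester. For integers $n\ge1$ and $d\ge0$, define
\[
F(n,d)=\sup\{S(W):W\text{ contains $n$ consecutive letters that are all at most $d$}\}.
\]
We set $F(n,d)=0$ if $n>T$, and $F(n,d)=F(n,0)$ if $d<0$. Then $F$ is non-increasing in $n$ and non-decreasing in $d$, and $F(1,0)\le\beta$.

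\begin{lem}[Recursion for runs]\label{lem:recursion}
For all integers $d\ge0$ and $y,m,n,n'\ge1$,
\begin{align}
F(1,d)&\le e^{\eps y}\big(F(1,d-y)+\delta'\big),\label{eq:rec1}\\
F(n'+mn,d)&\le F(n,d-2y)+e^{\eps y}\Big(\frac{F(n',d-y)}m+\delta'\Big).\label{eq:rec2}
\end{align}
\end{lem}

\begin{proof}
Let $W^{(y)}$ be the word obtained from $W$ by replacing each letter $x$ with $(x-y)_+$. Applying \eqref{eq:group} to $W$ and $W^{(y)}$ gives \eqref{eq:rec1}.

For \eqref{eq:rec2}, let $W$ contain $n'+mn$ consecutive letters that are at most $d$. Deleting everything after this run cannot decrease $S(W)$. So we may write
\[
W=P\,W_0W_1\cdots W_m,
\]
where $W_0$ has length $n'$, the blocks $W_1,\dots,W_m$ have length $n$, and all letters outside $P$ are at most $d$. Let $E_i$ be the event of halting at a position in block $i$.

Consider first the word $U=P\,W_0^{(y)}\cdots W_m^{(y)}$. The events $E_1,\dots,E_m$ are disjoint, and each requires surviving block $0$. Hence
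\[
\sum_{i=1}^m\Pr\nolimits_U[E_i]\le S\big(P\,W_0^{(y)}\big)\le F(n',d-y).
\]
Choose $i\ge1$ with $\Pr_U[E_i]\le F(n',d-y)/m$, and let
\[
U'=P\,W_0\cdots W_{i-1}\,W_i^{(2y)}.
\]
The word $U'$ is within distance $y$ of the prefix of $U$ of the same length. Since the tester is online, \eqref{eq:group} gives
\[
\Pr\nolimits_{U'}[E_i]\le e^{\eps y}\Big(\frac{F(n',d-y)}m+\delta'\Big).
\]
The last block of $U'$ shows that $S(U')\le F(n,d-2y)$. Finally, $W$ and $U'$ agree before block $i$, so
\[
S(W)\le S(P\,W_0\cdots W_{i-1})=S(U')+\Pr\nolimits_{U'}[E_i].\qedhere
\]
\end{proof}

We solve the recursion on a quadratically spaced set of depths. Define
\[
w=\Big\lceil\frac{\ln(8u)}\eps\Big\rceil,\qquad\kappa=\eps w,\qquad\lambda=e^\kappa,\qquad J=\lceil\lambda\rceil,\qquad\bar k=\sqrt{6u/\kappa}.
\]
From $u\ge\ln8$, $\lambda\ge8u$ and \eqref{eq:delta}, we have
\begin{equation}\label{eq:params}
\kappa\ge\ln16,\qquad\sqrt{\kappa u}\le R,\qquad\bar k\le\lambda/4,\qquad\lambda^{\bar k}\delta'\le\beta .
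\end{equation}
For integers $i,s,k\ge0$, let $\phi(i)=\lfloor i^2/4\rfloor+i$ and
\[
d_k=w\binom k2,\qquad
m_{i,s}=\begin{cases}1&\text{if }i\le1,\\(s+1)J^{\phi(i)}&\text{if }i\ge2,\end{cases}\qquad
f_{i,s}=\beta\Big(1+\frac2\lambda\Big)^{i+s}\lambda^{\binom{s+1}2}.
\]
The index $i$ governs the length of the run, and $s$ governs the survival probability.

\begin{lem}[Solving the recursion]\label{lem:lattice}
If $i+s\le\bar k$, then $F(m_{i,s},d_{i+s})\le f_{i,s}$.
\end{lem}

\begin{proof}
We use induction on $k=i+s$. If $k\le1$, then $d_k=0$, and $F(1,0)\le\beta\le f_{i,s}$. For $k\ge2$, take $y=w(k-1)$ and put $g=f_{i,s}/(1+2/\lambda)\ge\beta$. Then
\[
d_k-y=d_{k-1},\qquad d_k-2y\le d_{k-2},\qquad e^{\eps y}=\lambda^{k-1},\qquad e^{\eps y}\delta'\le\beta/\lambda\le g/\lambda .
\]

\noindent\emph{Case $i\le1$.} Here $s\ge1$, $k-1\le s$ and $f_{i,s-1}=g\lambda^{-s}$. By \eqref{eq:rec1} and induction,
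\[
F(1,d_k)\le\lambda^{k-1}g\lambda^{-s}+g/\lambda\le f_{i,s}.
\]

\noindent\emph{Case $i\ge2$.} Let $(i',s')=(i,s-1)$ if $s\ge1$, and $(i',s')=(i-1,0)$ if $s=0$. In both cases, $i'+s'=k-1$ and $f_{i',s'}=g\lambda^{-s}$. We claim that
\begin{equation}\label{eq:lengths}
m_{i',s'}+J^im_{i-2,s}\le m_{i,s}.
\end{equation}
Since $\phi(i)=\phi(i-2)+i+1$, the second summand is at most $(s+1)J^{\phi(i)-1}$. If $s\ge1$, the first summand is $sJ^{\phi(i)}$, and $s+1\le\bar k+1\le J$. If $s=0$, the first summand is at most $J^{\phi(i)-1}$, and $J\ge2$. This proves \eqref{eq:lengths}.

Now apply \eqref{eq:rec2} with $n'=m_{i',s'}$, $n=m_{i-2,s}$ and $m=J^i\ge\lambda^i$. By induction,
\[
F(m_{i,s},d_k)\le f_{i-2,s}+\lambda^{i+s-1}\cdot\frac{g\lambda^{-s}}{\lambda^i}+\frac g\lambda\le g+\frac{2g}\lambda=f_{i,s}.\qedhere
\]
\end{proof}

\begin{prop}[Long runs force a halt]\label{prop:runs}
For every real $j\in[0,L]$, there is an integer $d\ge0$ such that
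\[
F(\lfloor e^j\rfloor,d)\le\frac12\qquad\text{and}\qquad\eps d\ge\big(\sqrt B+\sqrt{2j}\big)^2-18R .
\]
\end{prop}

\begin{proof}
Put $H=\sqrt B+\sqrt{2j}$. By the Cauchy--Schwarz inequality, $H\le\sqrt{3u}$. Let $s\ge0$ be the largest integer with $\kappa\binom{s+1}2\le B-\ln4$, and let
\[
i=\big(\big\lfloor2\sqrt{j/\ln J}\big\rfloor-2\big)_+,\qquad k=i+s,\qquad d=d_k .
\]
We have $s\le\sqrt{2B/\kappa}$ and $i\le2\sqrt{j/\kappa}$. Hence $k\le\sqrt{2/\kappa}\,H\le\bar k$, and Lemma~\ref{lem:lattice} applies. If $i\le1$, then $m_{i,s}=1$. Otherwise, $m_{i,s}\le J^{\phi(i)+1}\le J^{(i+2)^2/4}\le e^j$. By \eqref{eq:params},
\[
F(\lfloor e^j\rfloor,d)\le f_{i,s}\le\beta\,e^{2\bar k/\lambda}\,e^{B-\ln4}\le\frac{e^{1/2}}4<\frac12 .
\]

It remains to bound $d$. By the maximality of $s$ and since $\kappa\ge2\ln4$,
\[
s\ge\sqrt{2(B-\ln4)/\kappa}-\tfrac32\ge\sqrt{2B/\kappa}-\tfrac52 .
\]
Since $\ln J\le\kappa(1+1/\lambda)$ and $2\sqrt{j/\kappa}\le\bar k\le\lambda/4$,
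\[
i\ge2\sqrt{j/\kappa}\,(1-1/\lambda)-3\ge2\sqrt{j/\kappa}-\tfrac{13}4 .
\]
Thus $k-1\ge\sqrt{2/\kappa}\,H-7$, and
\[
\eps d=\kappa\binom k2\ge\frac\kappa2(k-1)_+^2\ge\big(H-7\sqrt{\kappa/2}\big)_+^2\ge H^2-14\sqrt{3\kappa u/2}\ge H^2-18R.\qedhere
\]
\end{proof}

\begin{thm}[Lower bound for word testers]\label{thm:word}
If a word tester halts on $\Delta^T$ with probability at most $\beta$, then $\eps\Delta\ge\Phi-19R$.
\end{thm}

\begin{proof}
Let $d$ be given by Proposition~\ref{prop:runs} with $j=L$. Since $S(\Delta^T)>1/2\ge F(T,d)$, we have $\Delta>d$. By \eqref{eq:group} and $\delta'\le\beta$,
\[
\frac12\le1-S(d^T)\le2\beta\,e^{\eps(\Delta-d)}.
\]
Therefore $\eps\Delta\ge(\sqrt B+\sqrt{2L})^2-18R+B-\ln4\ge\Phi-19R$.
\end{proof}

We transfer this bound to the generalized problem through the function $q$, as in \cite{CHU26}.

\begin{cor}[Lower bounds for threshold tests]\label{cor:lower}
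Assume \eqref{eq:delta}, and consider $(\eps,\delta)$-DP algorithms with $T$ steps and failure probability $\beta\le1/8$.
\begin{enumerate}
\item Every standard threshold test has gap $\alpha\ge(\Phi-19R)/\eps-1$.
\item Every tester for $(\eps_1,\delta_1)$-DP inputs with target $p^*$ and rejection threshold $\bar p\in[0,p^*)$ satisfies
\[
Q(p^*)-Q(\bar p)\ge r(\Phi-19R)-\eps_1,
\]
where $Q(p)=q(\widetilde p)$. When $\delta_1=0$, we have $Q=q$.
\end{enumerate}
\end{cor}

\begin{proof}
For item~1, present the letter $d$ as the value $\tau-d$. This gives a word tester, and Theorem~\ref{thm:word} applies with $\Delta=\lceil\alpha\rceil$.

For item~2, let $G=Q(p^*)-Q(\bar p)$, which we may assume is finite. Define $p(d)\in[\bar p,p^*]$ by
\[
Q(p(d))=Q(p^*)-\min(\eps_1d,\,G).
\]
Let the datasets be the words of length $T$, with words at distance at most $1$ as neighbors. On the dataset $W=(W_1,\dots,W_T)$, let $\calM_t$ succeed with probability $p(W_t)$.

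Since $q'(p)=\max(1/p,1/(1-p))$, two probabilities whose $q$-values differ by at most $\eps_1$ are $\eps_1$-close. By Lemma~\ref{lem:purify}, each $\calM_t$ is therefore $(\eps_1,\delta_1)$-DP. Running the tester on these mechanisms gives a word tester, because $p(0)=p^*$. For $\Delta=\lceil G/\eps_1\rceil$ we have $p(\Delta)=\bar p$, so Theorem~\ref{thm:word} applies.
\end{proof}

\subsection{Sample complexity lower bounds}
The sample lower bound of \cite{CHU26} rests on the observation that a tester can rarely halt without having seen a success. We apply this observation to the runs of Proposition~\ref{prop:runs}.

\begin{thm}[Expected sample complexity]\label{thm:sample-lower}
Assume \eqref{eq:delta}, and consider the uniform setting with $p^*\le1/2$ and $\beta\le1/8$. Take any $(\eps,\delta)$-DP tester with failure probability $\beta$ and rejection threshold $\bar p\ge0$. On the instance with $p_t=0$ for all $t$, it satisfies
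\[
\ln\Big(p^*\max_{t\le T}\Ex[N_t]\Big)\ge\Psi-19rR-\eps_1-\ln4 .
\]
\end{thm}

\begin{proof}
Present the letter $d$ as the success probability $p^*e^{-\eps_1d}$. Since $p^*\le1/2$, this gives a word tester, as in the previous proof. Fix $j\in[0,L]$, put $n=\lfloor e^j\rfloor$, and take $d$ from Proposition~\ref{prop:runs}. Let $y=0$ if $r\le1$, and $y=\lfloor(B-\ln8)/\eps\rfloor$ otherwise. In both cases, $e^{-\eps y}\ge8\beta$.

By \eqref{eq:group}, the tester halts on $(d+y)^n$ with probability at least $e^{-\eps y}/2-\delta'$. On the all-zero instance it halts with probability at most $\beta$. These two probabilities differ by at least $e^{-\eps y}/4$.

Run the tester on both instances with the same internal randomness. The executions agree until an evaluation on the first instance succeeds, and each such evaluation succeeds with probability $p^*e^{-\eps_1(d+y)}$. A union bound over the evaluations of the all-zero execution gives
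\[
\frac{e^{-\eps y}}4\le p^*e^{-\eps_1(d+y)}\sum_{t=1}^n\Ex[N_t].
\]
Taking logarithms and using $\ln8\le R$, we obtain
\begin{align*}
\ln\Big(p^*\max_t\Ex[N_t]\Big)&\ge r\eps d-j+(r-1)\eps y-\ln4\\
&\ge r\big(\sqrt B+\sqrt{2j}\big)^2-j+(r-1)_+B-19rR-\eps_1-\ln4 .
\end{align*}
In the first case of \eqref{eq:Psi}, take $j=2r^2B/(1-2r)^2$, for which $r(\sqrt B+\sqrt{2j})^2-j=rB/(1-2r)$. In the second case, take $j=L$.
\end{proof}

\section{Matching the Upper and Lower Bounds}

In this section we take $\omega_t=1/T$, and write $\Gamma$ for the common value of the $\Gamma_t$.

The balanced scale loses an additive constant in $q(p^*)-q(\bar p)$, which is significant when $r$ is very small. To make Theorem~\ref{thm:tight}(1) hold for all $r$, we use one more scale, for which we claim no sample bound. It relies on the following case of a theorem of Keane and O'Brien \cite{KO94}: \emph{if $I\subset(0,1)$ is a compact interval and $\psi:I\to(0,1)$ is continuous, then there is a procedure that, for every $p\in I$, simulates a $\psi(p)$-coin from almost surely finitely many flips of a $p$-coin.} The same holds for $I=[0,1]$, since a $p$-coin can first be turned into a $(\frac14+\frac p2)$-coin.

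\begin{proof}[Proof of Theorem~\ref{thm:tight}]
The lower bounds in items~1 and~2 are Corollary~\ref{cor:lower}. For the upper bounds, put $L'=L+\ln9$ and $B'=B+\ln3$, and choose $\theta=\sqrt{2B'/L'}$. Since $u\ge\ln8$, we have $L'B'\le LB+3.4u$. Hence
\[
\Gamma=2L'+2B'+2\sqrt{2L'B'}\le\Phi+10\sqrt u\le\Phi+10R .
\]
Item~2 now follows from Corollary~\ref{cor:standard}.

\medskip\noindent\textbf{Item 1.}
Let $c=1/(1+e^{\eps_1})$ and
\[
v^\circ(p)=\ln\min(p,c)-\ln\min(1-p,c).
\]
If $p<p'$ are $\eps_1$-close, then either $p\ge c$ or $p'<e^{\eps_1}c=1-c$. So at most one of the two terms of $v^\circ$ changes between $p$ and $p'$, and it changes by at most $\eps_1$. Also, $|v^\circ-q|\le\ln(1/(2c))\le\eps_1$ on $(0,1)$.

Choose $\gamma\in(1,2]$ with $\ln\gamma\le\eps_1$, and define $\bar p$ by $q(p^*)-q(\bar p)=r\Gamma+3\eps_1$. Let $v$ be the projection of $v^\circ$ onto $[v^\circ(\bar p),v^\circ(p^*)]$. The functions $\psi_\pm=1/(1+e^{\mp v})$ are continuous from $[0,1]$ to $(0,1)$. By the Keane--O'Brien theorem, $v$ is an $\eps_1$-scale. It satisfies \eqref{eq:scale-gap}, so Theorem~\ref{thm:utility}(1) gives $G^*\le r\Gamma+3\eps_1$.

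\medskip\noindent\textbf{Item 3.}
Suppose $a,b>2$ and $(a-2)(b-2)\ge2$. Take $\theta=a-2$, $\gamma=2$ and the direct scale. Since $2+2/\theta\le b$, Theorem~\ref{thm:utility} gives
\[
p^*/\bar p\le2\big((9T)^a(3/\beta)^b\big)^r .
\]
Conversely, suppose $(a,b)$ is achievable. Fix $x>0$, put $\beta=T^{-x^2}$, and let $T\to\infty$ in item~1. This gives $a+bx^2\ge2+2x^2+2\sqrt2\,x$, that is,
\[
\frac{a-2}x+(b-2)x\ge2\sqrt2\qquad\text{for all }x>0.
\]
Letting $x\to0$ and $x\to\infty$ shows that $a>2$ and $b>2$. Minimizing over $x$ then gives $(a-2)(b-2)\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:samples}]
The lower bound is Theorem~\ref{thm:sample-lower}. For the upper bound, use the direct scale with $\gamma=2$, and define
\[
\Psi_\theta=r\Big(1+\frac2\theta\Big)B+\big(r(2+\theta)-1\big)_+L+(r-1)_+B .
\]
For $u^{-1/2}\le\theta\le u^{1/2}$, Lemma~\ref{lem:expected} gives, on every instance,
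\[
\ln\big(p^*\Ex[N_t]\big)\le\Psi_\theta+O\big((1+r)\sqrt u\big).
\]
Moving any $\theta>0$ to the nearest point of this interval increases $\Psi_\theta$ by at most $2r\sqrt u$. It therefore suffices to show that $\inf_{\theta>0}\Psi_\theta\le\Psi$.

In the first case of \eqref{eq:Psi}, take $\theta=1/r-2$, which gives $\Psi_\theta=rB/(1-2r)$. In the second case, suppose first that $L>0$, and take $\theta=\sqrt{2B/L}$. The failure of the first case implies $r(2+\theta)\ge1$, so
\[
\Psi_\theta=r\big(B+2L+2\sqrt{2LB}\big)-L+(r-1)_+B=\Psi .
\]
If $L=0$, the same value is obtained as $\theta\to\infty$.
\end{proof}

\end{document}
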